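\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\id}{id}

\begin{document}
\pagestyle{plain}

\title{Sharp bounds for the displacement energy of unit disk cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an open Riemannian manifold of dimension $n$ and inner radius $r(M)$.
Irie proved that the displacement energy of the unit disk cotangent bundle of $M$ is at most $C_n r(M)$, with an unspecified constant $C_n$.
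We show that this energy lies between $2r(M)$ and $2(n+1)r(M)$.
The upper constant is optimal for every $n$, and the lower constant is optimal for every $n\ge2$.
We also show that Irie's width of $M$ is at most $2n\,r(M)$, and that this constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Displacement energy}
Let $(\Omega,\omega)$ be a symplectic manifold.
A function $H\in C_c^\infty([0,1]\times\Omega)$ determines vector fields $X_{H_t}$ by $\omega(X_{H_t},\cdot)=dH_t$, and we write $(\varphi_H^t)_{0\le t\le1}$ for their flow.
Following Hofer \cite{Hofer}, put
\[
\|H\|:=\int_0^1(\max H_t-\min H_t)\,dt,\qquad
e(Z:\Omega):=\inf\{\|H\|\mid \varphi^1_H(Z)\cap Z=\emptyset\}
\]
for compact $Z\subset\Omega$.
The \emph{displacement energy} $e(Y:\Omega)$ of an arbitrary subset $Y$ is the supremum of $e(Z:\Omega)$ over compact $Z\subset Y$.

\subsection{Main result}
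Let $M$ be a Riemannian manifold without boundary, not necessarily complete.
We give $T^*M$ the symplectic form $\sum_i dp_i\wedge dq_i$, and set
\[
D^*M:=\{(q,p)\in T^*M\mid |p|<1\},\qquad d(M):=e(D^*M:T^*M).
\]
The \emph{inner radius} of $M$ is
\[
r(M):=\sup\{\dist(x,M\setminus K)\mid K\subset M\text{ compact},\ x\in K\}.
\]
The main theorem of Irie's paper \cite{Irie} states that $d(M)\le C_n r(M)$ for noncompact $M$ of dimension $n$, where $C_n$ depends only on $n$.
We find the best value of $C_n$, together with the best inequality in the opposite direction.

\begin{thm}\label{thm:main}
Every noncompact $n$-dimensional Riemannian manifold $M$ without boundary satisfies
\[
2\,r(M)\le d(M)\le 2(n+1)\,r(M).
\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $M$ range over Riemannian manifolds which are diffeomorphic to $\R^n$ and have finite inner radius. Then:
\begin{enumerate}
\item $\sup_M d(M)/r(M)=2(n+1)$ for every $n\ge1$.
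\item $\inf_M d(M)/r(M)=2$ for every $n\ge2$.
\end{enumerate}
\end{thm}

The upper bound in Theorem \ref{thm:main} is the main point of this paper.
It is proved by an elementary construction in Sections 2--4, without using the theorem of \cite{Irie}.
The same construction gives the sharp bound for the width of $M$ (Theorem \ref{thm:width}).
The lower bound is proved in Section 5, and Theorem \ref{thm:sharp} in Section 6.

\subsection{Notations}
The projection $T^*M\to M$ is denoted by $\pi$, and the length of a curve $\gamma$ by $l(\gamma)$.
For a function $h$ on $M$ we put $\|h\|:=\sup h-\inf h$.
A \emph{cut off function} is a compactly supported smooth function with values in $[0,1]$.
A \emph{compact domain} is a compact submanifold of codimension zero with smooth boundary.
For $u\in C_c^\infty(M)$ and $N\subset M$, a \emph{gradient segment of $u$ in $N$} is an integral curve $\gamma:[0,T]\to N$ of $\nabla u$, where $T=0$ is allowed.
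If $|du|\ge1$ on $N$, then
\begin{equation}\label{eq:segment}
T\le l(\gamma)\le\int_0^T|\nabla u(\gamma(t))|^2\,dt\le\|u\|.
\end{equation}

\subsection{Applications}

\subsubsection{Lagrangian products}
Let $\nu$ be a norm on $\R^n$, and let $B^*_\nu$ be the open unit ball of the dual norm.
For an open set $U\subset\R^n$, let $r_\nu(U)$ be the supremum of the radii of $\nu$-balls contained in $U$.
The following corollary, proved in Section 6.2, needs no convexity of $U$.

\begin{cor}\label{cor:product}
Every nonempty bounded open set $U\subset\R^n$ satisfies
\[
e(U\times B_\nu^*:T^*\R^n)\le 2(n+1)\,r_\nu(U).
\]
For each $n$, equality holds for a suitable simplex $U$ and norm $\nu$.
\end{cor}

\subsubsection{Short periodic billiard trajectory}
By \cite[Section 1.4.2]{Irie}, a compact Riemannian manifold $Q$ with nonempty boundary has a periodic billiard trajectory of length at most $d(\interior Q)$.
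Theorem \ref{thm:main} bounds this by $2(n+1)\max_x\dist(x,\partial Q)$.
Thus displacement energy recovers the estimate which Irie obtained in \cite{IrieCMH} by Morse theory on loop spaces.

\subsection{Relations of Theorem \ref{thm:main} to earlier work}
Viterbo \cite{Vit00} bounded the displacement energy of $D^*U$, for open $U\subset\R^n$, in terms of the volume of $U$.
Irie \cite{Irie} replaced the volume by the inner radius and allowed arbitrary manifolds.

The constant $2(n+1)$ has appeared before, in bounds for quantities which are dominated by the displacement energy.
Artstein-Avidan and Ostrover \cite{AO} obtained it for the shortest billiard trajectory in a Euclidean convex body.
Irie obtained it for the Floer--Hofer--Wysocki capacity of $D^*U$, where $U\subset\R^n$ is a smooth bounded domain \cite{IrieJSG}, and for billiards on Riemannian manifolds \cite{IrieCMH}.
These results do not produce a displacing Hamiltonian.
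As far as we know, the upper bound in Theorem \ref{thm:main} is new even for open sets in Euclidean space.

The inequality $2r(M)\le d(M)$ was put forward as an expectation in \cite[Section 1.5]{Irie}, on the evidence of the Euclidean case.
We deduce it from known properties of Lagrangian spectral invariants \cite{MVZ}.
Theorem \ref{thm:sharp} (1) relies on a ball embedding of Ostrover, Ramos and Sepe \cite{ORS}.

Several ideas in the proof of the upper bound are borrowed.
From \cite{Irie} we take the notion of width, displacement by fiberwise translation, and the plan of starting with a rapidly oscillating function and sweeping its critical points out of a compact set.
The count of tangencies in Section 4 is the one that occurs in Katz's theory of traversally generic flows \cite{Katz}; we prove the version we need.
What we add is the use of this count to bound the cost of the sweeping, and the use of the sweeping itself as a part of the displacement.

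\section{Width of Riemannian manifolds}

\subsection{The definition and a sharp estimate}
For a compact set $K\subset M$, let
\[
w_M(K):=\inf\{\|h\|\mid h\in C_c^\infty(M),\ |dh|\ge1\text{ on }K\}.
\]
The \emph{width} of $M$ is $w(M):=\sup_K w_M(K)$.
Irie \cite[Section 2]{Irie} introduced this invariant, and proved $d(M)\le 2w(M)$ and $2r(M)\le w(M)\le C'_n r(M)$ with a dimensional constant $C'_n$.

\begin{thm}\label{thm:width}
Let $M$ be as in Theorem \ref{thm:main}. Then $w(M)\le 2n\,r(M)$.
The constant $2n$ is optimal for every $n\ge1$.
\end{thm}

Optimality is proved in Section 6.4.
It shows that the inequality $d\le2w$ cannot yield a constant below $4n$ in Theorem \ref{thm:main}.
To reach $2(n+1)$ we use a more precise statement.

\subsection{Reduction of the upper bounds to Theorem \ref{thm:key}}

\begin{thm}\label{thm:key}
Let $M$ be as in Theorem \ref{thm:main}, and suppose $r(M)<R<\infty$.
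For every compact $K\subset M$ and $\ep>0$, there are $S\in C_c^\infty(M)$ and a compactly supported isotopy $(f_s)_{0\le s\le1}$ of $M$, from $f_0=\id$ to $f:=f_1$, such that:
\begin{enumerate}
\item $|(df_s)_x^{-1}(\partial_sf_s(x))|\le R$ for all $x\in M$ and $s\in[0,1]$.
\item $\|S\|\le 2nR+\ep$.
\item For every $x\in f^{-1}(K)$, some nonzero $v\in T_xM$ satisfies
\[
dS(v)\ge|v|+|df(v)|.
\]
\end{enumerate}
\end{thm}

We will cut off Hamiltonians in the usual way.

\begin{lem}\label{lem:cutoff}
Let $Z\subset T^*M$ be compact, and let $H\in C^\infty([0,1]\times T^*M)$ have a flow defined up to time $1$.
Suppose that $a\le0\le b$, and that $a\le H_t\le b$ on $\varphi_H^t(Z)$ for all $t$.
Then for every $\ep>0$ there is a compactly supported $G$ with $\varphi^1_G|_Z=\varphi_H^1|_Z$ and $\|G\|\le b-a+\ep$.
\end{lem}
\begin{proof}
Multiply $H$ by a cut off function which equals $1$ near the compact set $\{(t,\varphi_H^t(z))\mid t\in[0,1],\ z\in Z\}$ and is supported in $\{a-\ep/2<H<b+\ep/2\}$.
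\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:width} modulo Theorem \ref{thm:key}]
We may assume $r(M)<R<\infty$.
Given $K$ and $\ep$, take $S$ and $(f_s)$ as in Theorem \ref{thm:key}, and put $h:=S\circ f^{-1}$.
By (3), $|dh|\ge1$ on $K$. Hence $w_M(K)\le2nR+\ep$, and $w(M)\le2n\,r(M)$ follows.

Now let $Z\subset D^*M$ be compact, and take $K:=\pi(Z)$. The lifted isotopy
\[
\hat f_s(q,p):=\bigl(f_s(q),\,p\circ(df_s)_q^{-1}\bigr)
\]
is generated by $H_s(q,p):=-p(Y_s(q))$, where $Y_s:=(\partial_sf_s)\circ f_s^{-1}$.
For $(q,p)\in Z$, (1) gives
\[
|H_s(\hat f_s(q,p))|=\bigl|p\bigl((df_s)_q^{-1}(\partial_sf_s(q))\bigr)\bigr|\le R.
\]
The Hamiltonian $h\circ\pi$ generates the fiberwise translation by $dh$.
Apply Lemma \ref{lem:cutoff} to $H$ and $Z$, then to $h\circ\pi$ and $\hat f_1(Z)$, and concatenate.
We obtain a compactly supported Hamiltonian of norm at most $2R+2nR+3\ep$ whose time one map sends each $(q,p)\in Z$ to
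\[
(f(q),p'),\qquad p':=(p+dS_q)\circ(df_q)^{-1}.
\]
If this point lies in $Z$, then $q\in f^{-1}(K)$ and $|p|,|p'|<1$. Every nonzero $v\in T_qM$ then satisfies
\[
dS(v)=p'(df(v))-p(v)<|df(v)|+|v|,
\]
which contradicts (3).
So $Z$ is displaced. Letting $\ep\to0$ and $R\to r(M)$, we get $e(Z:T^*M)\le2(n+1)r(M)$.
\end{proof}

\subsection{From flows to functions}
A flow which leaves a compact set admits a Lyapunov function on that set (cf.\ \cite{Sullivan,LS}).
We need a quantitative form of this familiar fact.

\begin{lem}\label{lem:lyapunov}
Let $W$ be a compactly supported vector field on $M$, let $N\subset M$ be compact, and let $L>0$.
Suppose that no integral curve $[0,L]\to M$ of $W$ is contained in $N$.
Then for every $\ep>0$ there is $S\in C_c^\infty(M)$ with $dS(W)\ge1$ on $N$ and $\|S\|\le L+\ep$.
\end{lem}
\begin{proof}
Let $\phi^t$ be the flow of $W$, and take a smooth $\beta:M\to[0,1]$ with $\beta^{-1}(0)=N$.
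The continuous function $x\mapsto\int_{-L}^0\beta(\phi^s(x))\,ds$ is positive on $N$.
Hence, for a large constant $A>0$, the function $b:=1-A\beta$ satisfies $\int_{-L}^0b(\phi^s(x))\,ds\le0$ for all $x\in N$.
For $k>0$ define a smooth positive function by
\[
G_k(x):=\int_{-L}^0\exp\Bigl(k\int_t^0b(\phi^s(x))\,ds\Bigr)dt.
\]
We have $G_k(\phi^\sigma(x))=\int_{\sigma-L}^\sigma\exp\bigl(k\int_t^\sigma b(\phi^s(x))\,ds\bigr)dt$.
Differentiating at $\sigma=0$ gives
\[
dG_k(W(x))=kb(x)G_k(x)+1-\exp\Bigl(k\int_{-L}^0b(\phi^s(x))\,ds\Bigr).
\]
For $x\in N$ the right hand side is at least $kG_k(x)$.
Thus $S_k:=k^{-1}\log G_k$ satisfies $dS_k(W)\ge1$ on $N$.
Since $-A\le b\le1$,
\[
\frac{1-e^{-kAL}}{kA}\le G_k\le Le^{kL}.
\]
So $S_k$ takes values in $[-\ep/2,L+\ep/2]$ when $k$ is large.
Multiply it by a cut off function equal to $1$ near $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key} modulo two propositions}
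The first proposition says that compact null sets have zero width. It is proved in Section 3.

\begin{propA}
Let $C$ be a compact set of measure zero in a Riemannian manifold $M$ without boundary.
For every $\ep>0$ there is $u\in C_c^\infty(M)$ such that $0\le u\le\ep$, and $|du|>1$ on $C$.
\end{propA}

The second says that a domain can be expanded along a flow for time $R$, while each gradient segment gains a length of at most about $2nR$. It is proved in Section 4.

\begin{propB}
Let $\dim M=n$, $u\in C_c^\infty(M)$, $U:=\{|du|>1\}$ and $R>0$.
Let $Q\subset M$ be a compact domain, and let $K\subset\interior Q$ be compact.
Let $X$ be a compactly supported vector field with flow $\psi^t$.
Suppose that $|X|\le1$, that $X$ points strictly outward along $\partial Q$, and that $\psi^{-R}(Q)\subset U$.

Then for every $\ep>0$ there are a compact set $N\subset U$ and a compactly supported isotopy $(f_s)$ from $\id$ to $f$, such that condition \textup{(1)} of Theorem \ref{thm:key} holds, $f^{-1}(K)\subset N$, and
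\[
l(f\circ\gamma)\le l(\gamma)+2nR+\ep
\]
for every gradient segment $\gamma$ of $u$ in $N$.
\end{propB}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Choose a compact domain $Q$ with $K\subset\interior Q$.
Since $r(M)<R$, every component of $Q$ has nonempty boundary, and $D:=\dist(\cdot,\partial Q)$ is less than $R$ on $Q$.
Let $C\subset\interior Q$ be the cut locus of $\partial Q$ in $Q$.
We use the following standard facts (see e.g.\ \cite[Section 3]{Sakurai}).
The set $C$ is compact and has measure zero.
The function $D$ is smooth on $Q\setminus C$, with $|\nabla D|=1$.
For $x\in Q\setminus C$, the integral curve of $-\nabla D$ starting at $x$ stays in $Q\setminus C$ until it reaches $\partial Q$, at time $D(x)$.
We extend $D$ slightly across $\partial Q$ as the signed distance.

Apply Proposition A to $C$ to get $u$, and put $U:=\{|du|>1\}$.
The union of $\partial Q$ and the above integral curves starting in $Q\setminus U$ is a compact subset of $Q\setminus C$.
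Let $\beta$ be a cut off function which equals $1$ on this subset, and is supported in the open set where $D$ is smooth with $|\nabla D|=1$.
Put $X:=-\beta\nabla D$.
Then $|X|\le1$, and $X$ points strictly outward along $\partial Q$, so no orbit enters $Q$ from outside.
Every point of $Q\setminus U$ leaves $Q$ before time $R$.
Therefore $\psi^{-R}(Q)\subset U$, and Proposition B provides $N$ and $(f_s)$.

By \eqref{eq:segment}, every gradient segment $\gamma$ of $u$ in $N$ has $l(\gamma)\le\ep$. Hence
\[
l(\gamma)+l(f\circ\gamma)\le2nR+3\ep.
\]
Choose a compactly supported vector field $W$ which near $N$ is given by
\[
W=\frac{\nabla u}{|\nabla u|+|df(\nabla u)|}.
\]
An integral curve of $W$ in $N$ is a reparametrization of a gradient segment $\gamma$, and its duration is $l(\gamma)+l(f\circ\gamma)$.
So Lemma \ref{lem:lyapunov} applies with $L=2nR+4\ep$.
It gives $S$ with $\|S\|\le2nR+5\ep$ and
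\[
dS(W)\ge1=|W|+|df(W)|\qquad\text{on } N\supset f^{-1}(K).
\]
Replacing $\ep$ by $\ep/5$ completes the proof.
\end{proof}

\section{Proof of Proposition A}

We use induction on $n=\dim M$.
For $n=0$ the set $C$ is empty, and we take $u=0$. Let $n\ge1$.

\textbf{Step 1: slicing.}
Take a Morse function on $M$. Only finitely many of its critical points lie on $C$.
Since $C$ has empty interior, we can move them off $C$ by a diffeomorphism supported in small disjoint balls which contain no other critical points.
After rescaling, we get $F\in C^\infty(M)$ with $C\subset O:=\{|dF|>1\}$.
On $O$ put $Y:=\nabla F/|\nabla F|^2$, so that $dF(Y)=1$ and $|Y|<1$.

By Fubini's theorem, $C\cap F^{-1}(c)$ has measure zero in the hypersurface $O\cap F^{-1}(c)$ for almost every $c$.
Choose $c_0$ so that this holds for all the values $c_j:=c_0+j\ep$ with $j\in\Z$.
Let $J$ be the finite set of $j$ for which $C_j:=C\cap F^{-1}(c_j)$ is nonempty.
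For $j\in J$, the induction hypothesis gives $v_j\in C_c^\infty(O\cap F^{-1}(c_j))$ such that $0\le v_j\le\ep$, and $|dv_j|>1$ on $C_j$.

Take $\eta\in(0,\ep/2)$ so small that the flow lines of $Y$ starting near $\supp v_j$ exist for times in $[-\eta,\eta]$.
Extend $v_j$ to be constant on these flow lines and zero elsewhere.
This gives a smooth function $\tilde v_j:\{|F-c_j|<\eta\}\to[0,\ep]$, with $d\tilde v_j(Y)=0$ at points of $O$.
Since $C$ is compact, after decreasing $\eta$ we have:
\begin{itemize}
\item[$(*)$] If $x\in C$, $j\in\Z$ and $|F(x)-c_j|<\eta$, then $j\in J$, and the restriction of $d\tilde v_j$ to $\ker dF_x$ has norm greater than $1$.
\end{itemize}

\textbf{Step 2: folding.}
Let $\zeta:\R\to[0,\ep]$ be a smooth function which agrees with $t\mapsto\dist(t,c_0+2\ep\Z)$ outside the intervals $[c_j-\eta/3,c_j+\eta/3]$.
Let $\chi$ be an even cut off function, supported in $(-\eta,\eta)$, equal to $1$ on $[-\eta/3,\eta/3]$, and nonincreasing on $[0,\infty)$.
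Define a smooth function on $M$ by
\[
u_0:=\zeta(F)-\sum_{j\in J}(-1)^j\chi(F-c_j)\,\tilde v_j.
\]
The summands have disjoint supports, so $-\ep\le u_0\le2\ep$.

Let $x\in C$.
If $|F(x)-c_j|\le\eta/3$ for some $j$, then $du_0=\pm d\tilde v_j$ on $\ker dF_x$, and $(*)$ gives $|du_0(x)|>1$.
Otherwise $|\zeta'(F(x))|=1$, and at $x$ we have
\[
du_0(Y)=\zeta'(F)-\sum_{j\in J}(-1)^j\chi'(F-c_j)\,\tilde v_j.
\]
If the term $-(-1)^j\chi'(F-c_j)\tilde v_j$ is nonzero, it has the sign of $(-1)^j(F-c_j)$, and so does $\zeta'(F)$.
Thus $|du_0(Y)|\ge1>|Y|$, and again $|du_0(x)|>1$.

Multiplying $u_0+\ep$ by a cut off function equal to $1$ near $C$, we obtain the proposition with $3\ep$ in place of $\ep$.
Since $\ep$ is arbitrary, the induction is complete. \qed

\section{Proof of Proposition B}

The set $N$ will be a generic perturbation of $\psi^{-R}(Q)$, and $f$ will stretch a thin collar of $\partial N$ along $X$.
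The constant $2n$ arises because a gradient segment in $N$ meets each level of this collar at most $2n$ times.

\subsection{Tangencies}
For $\rho\in C^\infty(M)$ and a smooth curve $\gamma:\R\to M$, let $m(t)\in\{1,2,\ldots,\infty\}$ denote the order of vanishing of $\rho\circ\gamma$ at a zero $t$.
Let $\mathcal P\cong\R^{2n}$ be the space of real polynomials of degree at most $2n-1$.

\begin{lem}\label{lem:generic}
Let $\rho_0\in C^\infty(M)$.
For almost every $P\in\mathcal P$, the function $\rho:=\rho_0+P\circ u$ has the following property: every nonconstant integral curve $\gamma:\R\to M$ of $\nabla u$ satisfies
\begin{equation}\label{eq:generic}
\sum_{t:\ \rho(\gamma(t))=0}(m(t)-1)\le n-1.
\end{equation}
\end{lem}
\begin{proof}
Write $\gamma_x$ for the integral curve with $\gamma_x(0)=x$.
Suppose that \eqref{eq:generic} fails for $P$.
Then there are a point $x$ with $du_x\ne0$, times $0=t_1<\cdots<t_k$, and integers $m_1,\ldots,m_k\ge2$ with $\sum_i(m_i-1)=n$, such that
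\begin{equation}\label{eq:jets}
\bigl((\rho_0+P\circ u)\circ\gamma_x\bigr)^{(j)}(t_i)=0\qquad(1\le i\le k,\ 0\le j<m_i).
\end{equation}
Here $k\le n$, and there are finitely many choices of $(m_1,\ldots,m_k)$. Fix one of them.

Regard \eqref{eq:jets} as $n+k$ equations in $(P,x,t_2,\ldots,t_k)$, which ranges over a manifold of dimension $2n+n+(k-1)$.
The function $u\circ\gamma_x$ has positive derivative everywhere, so we may use it as the parameter on $\gamma_x$.
Since $n+k\le2n$, Hermite interpolation shows that the linear map
\[
\mathcal P\to\R^{n+k},\qquad P\mapsto\bigl((P\circ u\circ\gamma_x)^{(j)}(t_i)\bigr)_{i,j}
\]
is onto.
Hence the solutions of \eqref{eq:jets} form a submanifold of dimension $2n-1$.
Its projection to $\mathcal P$ has measure zero.
\end{proof}

Choose $\sigma\in C^\infty(M)$ such that $Q=\{\sigma\le0\}$, $0$ is a regular value, and $\sigma=1$ outside a compact set.
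The function $\rho=\rho_0:=\sigma\circ\psi^R$ has the following properties:
\begin{enumerate}
\item[(a)] $\{\rho\le0\}$ is a compact subset of $U$.
\item[(b)] $d\rho(X)>0$ on $\{\rho=0\}$.
\item[(c)] $\rho<0$ on $\psi^{-R}(K)$.
\end{enumerate}
They persist under uniformly $C^1$-small perturbations.
Since $u$ has compact support, $P\circ u$ is such a perturbation when $P$ is small.
By Lemma \ref{lem:generic}, we can fix $\rho$ satisfying (a), (b), (c) and \eqref{eq:generic}.
Put $N:=\{\rho\le0\}$.

\subsection{Crossings of a thin collar}

\begin{lem}\label{lem:crossing}
Let $\eta>0$. If $\delta>0$ is small enough, every gradient segment $\gamma:[0,T]\to N$ of $u$ satisfies:
\begin{enumerate}
\item For each $c\in[-\delta,0]$, the equation $\rho(\gamma(t))=c$ has at most $2n$ solutions in $[0,T]$.
\item The set $\{t\in[0,T]\mid\rho(\gamma(t))\ge-\delta\}$ has measure at most $\eta$.
\end{enumerate}
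\end{lem}
\begin{proof}
We extend all gradient segments to integral curves on $\R$. They are nonconstant, since $N\subset U$.

First consider a single segment $\gamma:[0,T]\to N$.
By \eqref{eq:generic}, the zeros of $\rho\circ\gamma$ have finite order, so there are finitely many in $[0,T]$.
A zero $t\in(0,T)$ is a local maximum, so $m(t)\ge2$, and therefore $m(t)\le2(m(t)-1)$.
A zero at an endpoint satisfies $m(t)\le2(m(t)-1)+1$.
Summing and using \eqref{eq:generic}, we get
\begin{equation}\label{eq:total}
\sum_{t\in[0,T]:\ \rho(\gamma(t))=0}m(t)\le2(n-1)+2=2n.
\end{equation}

Suppose now that the conclusion fails for segments $\gamma_j:[0,T_j]\to N$ and numbers $\delta_j\to0$.
By \eqref{eq:segment}, $T_j\le\|u\|$.
Passing to a subsequence, we may assume that the same assertion fails for all $j$, that $T_j\to T$, and that $\gamma_j$ converges in $C^\infty_{\rm loc}(\R)$ to an integral curve $\gamma$.
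Then $\gamma([0,T])\subset N$.

If (1) fails, we have $2n+1$ distinct solutions of $\rho\circ\gamma_j=c_j$ in $[0,T_j]$, where $c_j\to0$.
We may assume that these $2n+1$ sequences converge. Their limits are zeros of $\rho\circ\gamma$ in $[0,T]$.
If $k$ of the sequences have the same limit $t$, then Rolle's theorem gives $m(t)\ge k$.
This contradicts \eqref{eq:total}.

As for (2), any neighborhood of the finite set $\{t\in[0,T]\mid\rho(\gamma(t))=0\}$ contains $\{t\in[0,T_j]\mid\rho(\gamma_j(t))\ge-\delta_j\}$ for all large $j$.
So the measures of these sets tend to $0$, and (2) cannot fail either.
\end{proof}

\subsection{Definition of the isotopy}
Put
\[
\Lambda:=1+\max\{|d\psi^t(\nabla u(x))|\mid x\in M,\ 0\le t\le R\}.
\]
Choose $\delta>0$ so that Lemma \ref{lem:crossing} holds with $\eta=\ep/\Lambda$, and so that $d\rho(X)>0$ on $\{-\delta\le\rho\le0\}$. The latter is possible by (a) and (b).
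Let $\theta:\R\to[0,R]$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,-\delta]$ and $\theta=R$ on $[0,\infty)$.
Then $\tau:=\theta\circ\rho$ satisfies $d\tau(X)\ge0$ everywhere. Define
\[
f_s(x):=\psi^{s\tau(x)}(x)\qquad(0\le s\le1),\qquad f:=f_1.
\]
These maps are the identity outside $\supp X$. For $v\in T_xM$,
\begin{equation}\label{eq:df}
df_s(v)=d\psi^{s\tau(x)}\bigl(v+s\,d\tau(v)X(x)\bigr)=d\psi^{s\tau(x)}(v)+s\,d\tau(v)X(f_s(x)).
\end{equation}
The linear map $v\mapsto v+s\,d\tau(v)X(x)$ has determinant $1+s\,d\tau(X)\ge1$, so $f_s$ is a local diffeomorphism.
The preimages of a point $y$ are the points $\psi^{-t}(y)$ with $t-s\tau(\psi^{-t}(y))=0$.
The left hand side has derivative at least $1$ in $t$, so it has exactly one zero.
Hence $f_s$ is a diffeomorphism.

We check the three assertions of Proposition B.
Since $\partial_sf_s(x)=\tau(x)X(f_s(x))$, formula \eqref{eq:df} gives
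\[
(df_s)_x^{-1}(\partial_sf_s(x))=\frac{\tau(x)}{1+s\,d\tau(X(x))}\,X(x),
\]
which has norm at most $R$.

If $x\notin N$, then $f(x)=\psi^R(x)$, and this point is not in $K$ by (c). Thus $f^{-1}(K)\subset N$.

Finally, let $\gamma:[0,T]\to N$ be a gradient segment. By \eqref{eq:df} and $|X|\le1$,
\[
l(f\circ\gamma)\le\int_0^T|d\psi^{\tau(\gamma(t))}(\dot\gamma(t))|\,dt+\int_0^T|(\theta\circ\rho\circ\gamma)'(t)|\,dt.
\]
The first integrand equals $|\dot\gamma|$ where $\rho\circ\gamma<-\delta$, and is at most $\Lambda$ elsewhere.
By Lemma \ref{lem:crossing} (2), the first integral is at most $l(\gamma)+\ep$.
By the area formula and Lemma \ref{lem:crossing} (1), the second integral is
\[
\int_{-\delta}^0\theta'(c)\,\sharp\{t\in[0,T]\mid\rho(\gamma(t))=c\}\,dc\le2nR.
\]
This proves Proposition B, and with it the upper bounds in Theorems \ref{thm:main} and \ref{thm:width}. \qed

\section{The lower bound}

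Let $N$ be a closed connected manifold.
The Lagrangian spectral invariant of the fundamental class, due to Viterbo \cite{Vit92} and Oh \cite{Oh}, assigns a number $\ell_+(H)$ to each compactly supported Hamiltonian $H$ on $T^*N$.
We use two of its known properties; see \cite[Section 2]{MVZ}.
\begin{enumerate}
\item[(S1)] Let $F\in C^\infty(N)$. If $H$ agrees with $F\circ\pi$ near the set
$\{(q,s\,dF_q)\mid q\in N,\ 0\le s\le1\}$ swept out by the zero section, then $\ell_+(H)=\max F$.
\item[(S2)] If $H$ is supported in an open set $O$, and a compactly supported Hamiltonian $G$ satisfies $\varphi^1_G(\overline O)\cap\overline O=\emptyset$, then $\ell_+(H)\le\|G\|$.
\end{enumerate}
Property (S1) is the usual normalization, $F$ being a generating function of the image of the zero section.
For (S2), \cite[Section 2.3]{MVZ} bounds $\ell_+(H)$ by the spectral norm of $\varphi_G^1$, which is at most $\|G\|$ by \cite{FS}.
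The two sign conventions for $X_H$ are exchanged by $(q,p)\mapsto(q,-p)$, and we have stated these properties in ours.

\begin{proof}[Proof of $2r(M)\le d(M)$]
Restricting to components, we may assume that $M$ is connected.
Let $0<r'<r(M)$. Choose a compact $K\subset M$, a point $x\in K$ and a number $r''$ with $r'<r''<\dist(x,M\setminus K)$.
The function $\max\{0,r''-\dist(x,\cdot)\}$ is $1$-Lipschitz and supported in $K$.
Smoothing it and multiplying by a constant slightly below $1$, we get $k\in C_c^\infty(M)$ with $|dk|<1$ and $k(x)>r'$.
The set
\[
A:=\{(q,s\,dk_q)\mid q\in\supp k,\ -1\le s\le1\}
\]
is compact in $D^*M$. Let $Z\subset D^*M$ be a compact neighborhood of $A$, and let $G$ be any compactly supported Hamiltonian which displaces $Z$.
It suffices to show $\|G\|\ge2r'$.

Take a connected compact domain whose interior contains the projections of $Z$ and of all $\supp G_t$.
Let $N$ be its double, or the domain itself if it has no boundary.
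We regard $k$, $Z$ and $G$ as objects over $N$.
Consider the symplectomorphism $\Psi(q,p):=(q,p+dk_q)$ of $T^*N$, and put $O:=\Psi(\interior Z)$.
The Hamiltonian $G_t\circ\Psi^{-1}$ has norm $\|G\|$ and displaces $\overline O$.

Put $F:=2k$, so that $\Psi(A)=\{(q,s\,dF_q)\mid q\in\supp F,\ 0\le s\le1\}$.
Let $\chi$ be a cut off function supported in $O$ and equal to $1$ near $\Psi(A)$.
Then $H:=\chi\cdot(F\circ\pi)$ agrees with $F\circ\pi$ near $\Psi(A)$, and also over $N\setminus\supp F$, where both vanish.
By (S1) and (S2),
\[
2r'<\max F=\ell_+(H)\le\|G\|.\qedhere
\]
\end{proof}

\section{Sharpness}

We recall two facts about $T^*\R^n$ (see \cite{Hofer} and \cite[Chapter 5]{HZ}).
A set containing the symplectic image of a ball of radius $a$, that is, of capacity $\pi a^2$, has displacement energy at least $\pi a^2$.
The symplectic cylinder of radius $a$ has displacement energy $\pi a^2$.

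\subsection{Riemannian metrics dominating a norm}
Our extremal examples for the upper bounds live in normed spaces.
We make them Riemannian by the familiar device of keeping the metric small along a finite network of segments.

\begin{lem}\label{lem:dominate}
Let $\nu$ be a norm on $\R^n$, let $U\subset\R^n$ be a nonempty bounded open set, and let $0<\ep<1$.
There is a Riemannian metric $g$ on $U$ such that $|v|_g\ge\nu(v)$ for all tangent vectors $v$, and
\[
r(U,g)\le(1+\ep)r_\nu(U)+2\ep.
\]
\end{lem}
\begin{proof}
Fix a Euclidean norm $|\cdot|_0\ge\nu$, and put $A:=\sqrt{1+1/\ep}$.
Given a vector $z$ with $|z|_0=1$, write $v=az+v'$ with $v'\perp z$, and define an inner product by
\[
g_z(v,v):=(1+\ep)\nu(z)^2a^2+(1+1/\ep)|v'|_0^2.
\]
Then
\[
\nu(v)^2\le(|a|\nu(z)+|v'|_0)^2\le g_z(v,v)\le A^2|v|_0^2.
\]

Choose a finite subset of $U$ which is $\ep/A$-dense in $U$ for $|\cdot|_0$.
Join each of its points to a point outside $U$ by a straight segment of $\nu$-length at most $r_\nu(U)$.
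The union of these segments is a finite graph with straight edges.
Remove from this graph an open neighborhood of its vertices, of total Euclidean length less than $\ep/A$, so that finitely many disjoint compact segments remain.
A partition of unity gives a metric $g$ on $\R^n$ which is pointwise a convex combination of forms $g_z$, and which equals $g_z$ along each remaining segment of direction $z$.

We have $\nu\le|\cdot|_g\le A|\cdot|_0$, and each original segment has $g$-length at most $(1+\ep)r_\nu(U)+\ep$.
So every point of $U$ is joined to $\R^n\setminus U$ by a path of $g$-length at most $(1+\ep)r_\nu(U)+2\ep$.
Such a path leaves any compact subset of $U$ before it leaves $U$.
\end{proof}

\subsection{Proofs of Corollary \ref{cor:product} and Theorem \ref{thm:sharp} (1)}
For $g$ as in Lemma \ref{lem:dominate}, we have $U\times B_\nu^*\subset D^*(U,g)$.
Compactly supported Hamiltonians on $T^*U$ extend by zero to $T^*\R^n$. Hence Theorem \ref{thm:main} gives
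\begin{equation}\label{eq:chain}
e(U\times B_\nu^*:T^*\R^n)\le d(U,g)\le2(n+1)\,r(U,g).
\end{equation}
Letting $\ep\to0$ proves the inequality in Corollary \ref{cor:product}.

Identify $\R^n$ and its dual with the Euclidean space $E:=\{x\in\R^{n+1}\mid\sum_ix_i=0\}$. With indices taken modulo $n+1$, put
\[
\Delta:=\{x\in E\mid x_i-x_{i+1}<1\text{ for all }i\},\qquad
\Pi:=\{y\in E\mid\max_iy_i-\min_iy_i<1\}.
\]
The set $\Delta$ is an open simplex.

\begin{thm}[Ostrover--Ramos--Sepe {\cite[Theorem 1.2]{ORS}}]\label{thm:ORS}
For every $c<n+1$, the $2n$-dimensional ball of capacity $c$ embeds symplectically into $\Delta\times\Pi\subset T^*E$.
\end{thm}

Define a norm on $E$ by $\nu(v):=\sup_{y\in\Pi}\langle v,y\rangle$, so that $B_\nu^*=\Pi$.
Let $x\in\Delta$. The numbers $x_i-x_{i+1}$ sum to zero, so $x_i-x_{i+1}\ge0$ for some $i$.
Put $v:=(e_i-e_{i+1})/2$, where $(e_i)$ is the standard basis of $\R^{n+1}$.
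Then $x+v\notin\Delta$ and $\nu(v)\le1/2$.
Hence $r_\nu(\Delta)\le1/2$.

On the other hand, Theorem \ref{thm:ORS} gives $e(\Delta\times\Pi:T^*E)\ge n+1$.
Thus equality holds in Corollary \ref{cor:product} for $\Delta$ and $\nu$.
Moreover, by \eqref{eq:chain}, the metric of Lemma \ref{lem:dominate} satisfies
\[
d(\Delta,g)\ge n+1,\qquad r(\Delta,g)\le\tfrac12+3\ep.
\]
Letting $\ep\to0$ proves Theorem \ref{thm:sharp} (1). \qed

\subsection{Proof of Theorem \ref{thm:sharp} (2)}
First let $n=2$. Let $M$ be the open unit disk in $\R^2$, with polar coordinates $(t,\vartheta)$.
Given $\ep>0$, take a smooth function $a:[0,1)\to[0,\ep]$ such that $a(t)=t$ near $0$, and $0<a(t)\le t$ for $t>0$.
Equip $M$ with the smooth metric
\[
g:=(1-t^2)\bigl(dt^2+a(t)^2d\vartheta^2\bigr).
\]
Measuring distances from the origin, we see that $r(M)\ge\int_0^1\sqrt{1-t^2}\,dt=\pi/4$.

A point $(q,p)\in D^*M$ with $q\ne0$ satisfies $p_t^2+p_\vartheta^2/a(t)^2<1-t^2$.
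In Euclidean terms, this implies
\[
|q|^2+|p|^2<1,\qquad |q_1p_2-q_2p_1|=|p_\vartheta|<\ep,
\]
and these inequalities also hold over $q=0$.
The functions $\xi_\pm:=(q_1\pm p_2)/\sqrt2$ and $\eta_\pm:=(p_1\mp q_2)/\sqrt2$ are linear symplectic coordinates on $T^*\R^2$. On $D^*M$,
\[
\xi_+^2+\eta_+^2=\tfrac12(|q|^2+|p|^2)+q_1p_2-q_2p_1<\tfrac12+\ep.
\]
Hence every compact $Z\subset D^*M$ has $e(Z:T^*\R^2)\le\pi/2+\pi\ep$.
There is a diffeomorphism $M\to\R^2$ which is the identity near the projection of $Z$.
Its cotangent lift shows that $e(Z:T^*M)=e(Z:T^*\R^2)$.
Therefore $d(M)\le\pi/2+\pi\ep$, and $d(M)/r(M)\le2+4\ep$.

For $n>2$, take the Riemannian product $M':=M\times\R^{n-2}$. Again $r(M')\ge\pi/4$.
A compact subset of $D^*M'$ lies in a product of compact sets $Z\subset D^*M$ and $Z'\subset T^*\R^{n-2}$.
If $H$ displaces $Z$, and $\chi$ is a cut off function equal to $1$ near $Z'$, then $H\chi$ displaces $Z\times Z'$ and has the same norm as $H$.
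Thus $d(M')\le d(M)$. Letting $\ep\to0$ finishes the proof. \qed

\subsection{Sharpness of Theorem \ref{thm:width}}
We use Lebesgue's covering theorem \cite[Chapter IV]{HW}: if finitely many closed sets cover an $n$-cube and none of them meets two opposite faces, then $n+1$ of them have a common point.

\begin{lem}\label{lem:lebesgue}
Let $\nu$ be a norm on $\R^n$ with $\nu(v)\ge\max_i|v_i|$, and let $\Gamma\subset\R^n$ be a set whose distinct points are at $\nu$-distance at least $1$.
Let $g$ be a Riemannian metric on $U:=(-4n,4n)^n\setminus\Gamma$ with $|\cdot|_g\ge\nu$.
Then $w(U,g)\ge n$.
\end{lem}
\begin{proof}
Otherwise $w(U,g)<n(1-2\eta)$ for some $\eta\in(0,1/2)$.
For $z\in\Gamma$, let $B_z$ be the open $\nu$-ball of radius $\eta$ about $z$. Put $K:=[-3n,3n]^n\setminus\bigcup_zB_z$.
There is $h\in C_c^\infty(U)$ with $|dh|_g\ge1$ on $K$ and $\|h\|<n(1-2\eta)$.
For $x\in K$, let $\gamma_x$ be the maximal gradient segment of $h$ in $K$ passing through $x$.
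By \eqref{eq:segment}, its duration and its $\nu$-length are less than $n(1-2\eta)$.

Put $I:=[-n,n]^n$ and
\[
A_z:=(I\cap\overline{B_z})\cup\{x\in I\cap K\mid\gamma_x\text{ meets }\overline{B_z}\}.
\]
These sets are closed, because the durations are bounded and $K$ is closed.
They cover $I$: for $x\in I\cap K$, the segment $\gamma_x$ stays in $(-2n,2n)^n$, so its endpoints lie on the boundaries of the balls.
Each $A_z$ lies within $\nu$-distance $n(1-2\eta)+\eta<n$ of $z$.
Hence only finitely many are nonempty, and none meets two opposite faces of $I$.

By Lebesgue's theorem, some $x$ belongs to $n+1$ of the sets $A_z$.
A point of $B_z$ belongs to no $A_{z'}$ with $z'\ne z$, so $x\in K$.
Then $\gamma_x$ meets $n+1$ of the closed balls, and its $\nu$-length is at least $n(1-2\eta)$.
This is a contradiction.
\end{proof}

Take $\nu(v):=\max_i|v_i|$ and $\Gamma:=\Z^n$, so that $r_\nu(U)=1/2$.
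Lemmas \ref{lem:dominate} and \ref{lem:lebesgue} give metrics with $w(U,g)\ge n$ and $r(U,g)\le1/2+3\ep$.
Letting $\ep\to0$ completes the proof of Theorem \ref{thm:width}. \qed

\begin{rem}
Take instead the Euclidean norm and metric, and a maximal $1$-separated set $\Gamma\subset\R^n$.
Then $r(U)\le1$ and $w(U)\ge n$.
So the best constant for the width, among open subsets of Euclidean space, lies between $n$ and $2n$.
We do not determine the best constants for $w$ or for $d$ within this smaller class.
\end{rem}

\end{document}
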